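\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Quasi-modularity for elliptic orbifold $\P^1$]
{A short proof of quasi-modularity for the Gromov--Witten theory of
elliptic orbifold $\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A generating series of Gromov--Witten invariants is defined only as a
formal power series. For a few targets it turns out to be a quasi-modular
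form, and then finitely many of its coefficients determine the rest. The
model case is an elliptic curve. Its one-point series in genus 1 is the
Eisenstein series
\[
G_2(\tau)=-\frac1{24}+\sum_{n\geq1}\Big(\sum_{d\mid n}d\Big)e^{2\pi\ii n\tau},
\]
and Okounkov--Pandharipande \cite{OP} proved quasi-modularity in every
genus. Milanov--Ruan \cite{MR}, using the companion work of Krawitz--Shen
\cite{KS}, proved the same for three quotients of elliptic curves. This
paper gives a short proof of their theorem.

Let $X$ be the orbifold $\P^1$ with three orbifold points $o_1,o_2,o_3$ of
orders
\[
(a_1,a_2,a_3)=(3,3,3),\quad(2,4,4),\quad\text{or}\quad(2,3,6),
\]
and put $r=a_3$. The Chen--Ruan cohomology of $X$ has a basis consisting of
the unit $1$, the class $P$ of an ordinary point, and the \emph{twisted
classes} $x_i^k$ $(0<k<a_i)$. Here $x_i^k$ is the unit of the sector of age
$k/a_i$ at $o_i$. We give these classes a degree and a weight:
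\[
\begin{array}{c|ccc}
\phi&1&x_i^k&P\\ \hline
\deg\phi&0&k/a_i&1\\
w(\phi)&0&1&2
\end{array}
\]
For basis elements $\phi_j$ and integers $l_j\geq0$, the descendant
correlator is
\begin{equation}\label{cor}
\langle\tau_{l_1}(\phi_1),\dots,\tau_{l_n}(\phi_n)\rangle_g
=\sum_{d\geq0}q^d\int_{[\Mbar_{g,n}(X,d)]^{\rm vir}}
\prod_{j=1}^n{\rm ev}_j^*(\phi_j)\,\psi_j^{l_j},
\end{equation}
where the degree $d$ and the classes $\psi_j$ refer to the coarse curves.
We write $\phi$ for $\tau_0(\phi)$.

\begin{theorem}\label{main}
For all $g\geq0$ and $n\geq1$, the series \eqref{cor} converges for
$|q|<1$. With $q=e^{2\pi\ii\tau/r}$, it is a quasi-modular form of weight
$2g-2+\sum_jw(\phi_j)$ for the principal congruence subgroup $\Gamma(r)$,
holomorphic at all cusps.
\end{theorem}

This contains \cite[Theorem 1.1]{MR}, which asks only for a subgroup of
finite index and allows poles at cusps.

The main work is in genus 0, and it has three steps. First, the three-point
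correlators count plane triangles, so they are theta series. Second, the
WDVV equations are linear in the correlators with the most insertions, and
this linear system has full rank. Hence each correlator is a quasi-modular
form divided by a modular form. Third, the coefficients of a correlator
grow polynomially, so this quotient has no poles. Because of the third
step, the WDVV equations never have to be solved.

\subsection{Relation to the work of Milanov--Ruan and Shen--Zhou}
The proof in \cite{MR,KS} goes through primitive forms, Givental's higher
genus potential, and a mirror theorem in all genera. The groups $\Gamma(4)$
and $\Gamma(6)$ were identified later by Milanov--Shen \cite{MS}.

The closest earlier proof is that of Shen--Zhou \cite{SZ}, which extends
work of Satake--Takahashi \cite{ST}. They obtain the ancestor version of
Theorem~\ref{main}, with the same group and weight, without mirror
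symmetry. For each orbifold separately, they match the explicit WDVV
equations of a list of basic correlators with the Ramanujan identities for
$\Gamma(r)$, compare boundary conditions, and compute the other genus-0
correlators from the basic ones. Genus 1 then comes from Getzler's
relation. The proof below treats the three orbifolds together and needs
none of these computations. In their place it uses the degeneration formula
and Delaunay triangulations, both only for a crude upper bound.

Several ingredients have appeared before.
\begin{itemize}
\item Hong--Shin \cite{HS} computed three-point correlators as lattice
counts, leaving two of them for $(2,3,6)$ as a conjecture. The
Schwarz--Christoffel map used here covers all cases.
\item Reconstruction from WDVV for these targets is proved in \cite{KS} and
by Ishibashi--Shiraishi--Takahashi \cite{IST}. Our rank computation is a
linear version of it. The device of moving degree onto two insertions is
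familiar from \cite{FJR,KS}.
\item Rossi \cite{Ro} expressed the invariants of orbifold curves through
Hurwitz numbers and orbifold caps. The covers that arise here are convex
tilings of the sphere, whose polynomial growth goes back to Thurston
\cite{Th}. Modularity theorems for tilings are proved in \cite{ES,En}; we
do not use them.
\item The genus-1 count is the classical one for an elliptic curve
\cite{Di}. The passage to higher genus is the argument of \cite{KS,SZ},
based on \cite{Io,FP}.
\end{itemize}

\section{Stable maps to an elliptic orbifold}

This section fixes notation and proves two facts about stable maps.

\subsection{Basic set-up}
Let $\Lambda$ be the ring $\Z[e^{2\pi\ii/r}]$, and let
$G=\Lambda\rtimes\mu_r$ act on $\C$ by translations and rotations. Then
$X=[\C/G]$. In particular $\deg\omega_X=0$, and $X$ has a flat metric, in
which it is the double of a triangle with angles $\pi/a_i$.

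The non-zero pairings of basis elements are $(1,P)=1$ and
$(x_i^k,x_i^{a_i-k})=1/a_i$. The dual $\phi^\vee$ of a basis element $\phi$
is therefore a multiple of a basis element, and
\begin{equation}\label{dual}
w(\phi)+w(\phi^\vee)=2.
\end{equation}
We use the standard properties of orbifold Gromov--Witten invariants
\cite{CR,AGV}: the unit, divisor and splitting axioms, and the dimension
formula. The last says that \eqref{cor} vanishes unless
\begin{equation}\label{dim}
\sum_jl_j=2g-2+\sum_j(1-\deg\phi_j).
\end{equation}

\begin{lemma}\label{stable}
Every rational component of a stable map to $X$ has at least three special
points. Hence \eqref{cor} vanishes for $g=0$ and $n\leq2$, and for
$2g-2+n>0$ the classes $\psi_j$ are pulled back from $\Mbar_{g,n}$.
\end{lemma}

\begin{proof}
A smooth rational orbifold curve $C$ with at most two orbifold points has
$\deg\omega_C<0$. For any $f:C\to X$, the map $df:f^*\omega_X\to\omega_C$
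is then zero. So a rational component with at most two special points is
contracted, which stability forbids. It follows that the forgetful map to
$\Mbar_{g,n}$ contracts no component of the domain.
\end{proof}

\subsection{Unramified covers}
The next lemma is the usual comparison with Hurwitz numbers. Let $Y$ be a
smooth proper orbifold curve and $B\subset Y$ a finite, possibly empty, set
of ordinary points. Consider stable maps to $Y$ relative to $B$
\cite{Li,AF}, with connected domain of genus $g$ and degree $e>0$. Assume
that the only markings are $k$ points over $B$, with given contact orders.

\begin{lemma}\label{hurwitz}
If the virtual dimension $2g-2+k-e\deg\omega_Y(B)$ is zero, then the degree
of the virtual class is $\sum_f1/|\Aut f|$. The sum is over the maps
$f:C\to Y$ of the given type such that $C$ is an ordinary smooth curve and
$f$ is \'etale over $Y\setminus B$.
\end{lemma}

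\begin{proof}
Let $f:C\to Y'$ be a relative stable map, where $Y'$ is an expansion of
$Y$. The virtual dimension is the degree of
$\omega_C^{\log}\otimes f^*(\omega_{Y'}^{\log})^{-1}$. On a contracted
component this bundle has positive degree, by stability. On any other
component it has the non-zero section $df$. This section vanishes at every
node and ramification point that does not lie over a node or a relative
point of $Y'$.

If the total degree is zero, there are thus no contracted components and no
such nodes or ramification points. Over the added components of $Y'$, the
map is then a union of covers $z\mapsto z^c$, so stability forces $Y'=Y$.
Finally, $df$ identifies the logarithmic tangent bundle of $C$ with the
pull-back of that of $Y$. So $f$ has no infinitesimal deformations and no
obstructions.
\end{proof}

\section{Quasi-modular forms}

Let $M_k$ be the space of modular forms of weight $k$ for $\Gamma(r)$ that
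are holomorphic on the upper half-plane $\HH$ and at the cusps. The space
of quasi-modular forms of weight $k$ is
$\QM_k=\bigoplus_{j\geq0}M_{k-2j}\,G_2^j$. We regard it as a subspace of
$\C[[q]]$, with $q=e^{2\pi\ii\tau/r}$. Recall from \cite{KZ} that
$q\partial_q$ maps $\QM_k$ to $\QM_{k+2}$, and that for every matrix in
${\rm SL}_2(\Z)$
\begin{equation}\label{G2}
(c\tau+d)^{-2}\,G_2\Big(\frac{a\tau+b}{c\tau+d}\Big)
=G_2(\tau)-\frac{c}{4\pi\ii(c\tau+d)}.
\end{equation}

\subsection{Theta series}\label{sec:theta}
We need Hecke's theorem on binary theta series (\cite{He}; see also
\cite[\S3.1]{Eb}). Let $Q$ be a positive definite $\Z$-valued quadratic
form on a lattice $L$ of rank 2. Let $L^*$ be the dual lattice for the
pairing $Q(u+v)-Q(u)-Q(v)$, and suppose that $NQ$ is $\Z$-valued on $L^*$.
Then, for $h\in L^*$, the series $\sum_{u\in h+L}e^{2\pi\ii\tau Q(u)}$ is a
modular form of weight 1 for $\Gamma(N)$.

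Put $\Delta=3$ if $r=3,6$, and $\Delta=4$ if $r=4$. For $L=\Lambda$ and
$Q(u)=m|u|^2$ we have $L^*=(m\sqrt{-\Delta})^{-1}\Lambda$, and we may take
$N=m\Delta$.

\subsection{Removing poles}

\begin{lemma}\label{poles}
Let $f\in\C[[q]]$ have coefficients of polynomial growth. If
$hf\in\QM_{k+l}$ for some non-zero $h\in M_l$, then $f\in\QM_k$.
\end{lemma}

\begin{proof}
Call a holomorphic function on $\HH$ \emph{moderate} if it is bounded by a
constant times a power of $(1+|\tau|^2)/\im\tau$. The moderate functions
form a ring that is stable under substitutions from ${\rm SL}_2(\Z)$. This
ring contains $\tau$ and all the automorphy factors $(c\tau+d)^{\pm1}$. It
also contains $f$ and $G_2$, since their coefficients grow polynomially.

By assumption $f=\sum_{j=0}^pf_jG_2^j$, where $f_j$ is meromorphic on $\HH$
and transforms under $\Gamma(r)$ with weight $k-2j$. For $s=0,\dots,p$,
formula \eqref{G2} gives
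\[
(rs\tau+1)^{-k}f\Big(\frac{\tau}{rs\tau+1}\Big)
=\sum_{j=0}^pf_j\,(G_2+u_s)^j,
\qquad u_s=-\frac{rs}{4\pi\ii(rs\tau+1)}.
\]
This is a Vandermonde system for the $f_j$, with moderate entries and
moderate left-hand sides. The inverse of its determinant
$\prod_{s<s'}(u_{s'}-u_s)$ is a polynomial in $\tau$. Hence each $f_j$ is
moderate, and in particular holomorphic on $\HH$. Its transform at any cusp
is periodic and grows at most polynomially in $\im\tau$, so it has no
Fourier terms of negative index. Thus $f_j\in M_{k-2j}$.
\end{proof}

\section{The genus-0 correlators}

Let $V$ be the span of the twisted classes. For $n\geq3$ and $v_j\in V$,
put
\[
F_n(v_1,\dots,v_n)=\langle v_1,\dots,v_n\rangle_0.
\]
By \eqref{dim}, this vanishes on twisted classes unless
$\sum_j\deg v_j=n-2$. The goal of this section is to show that $F_n$ takes
values in $\QM_{n-2}$.

\subsection{The three-point correlators}

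\begin{proposition}\label{three}
Let $v_1,v_2,v_3$ be twisted classes whose degrees add up to $1$.
\begin{enumerate}
\item[(a)] We have $F_3(v_1,v_2,v_3)\in M_1$.
\item[(b)] The constant term of $F_3(v_1,v_2,v_3)$ is $1/a_i$ if all three
classes are supported at $o_i$, and is $0$ otherwise. Moreover,
$F_3(x_1,x_2,x_3)=q+O(q^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta_j=\deg v_j$, and assume $\theta_1\geq\theta_2\geq\theta_3$. By
Lemma~\ref{stable}, the domain of a contributing map $f$ is irreducible,
hence rigid. The bundle $f^*T_X$ has degree 0 and ages $\theta_j$, so its
direct image on the coarse curve is $\mathcal O(-1)$, which has no
cohomology. Therefore $F_3$ counts maps with weight $1/|\Aut f|$.

Choose a coordinate $t$ in which the markings are real numbers
$p_1<p_2<p_3$. A map to $[\C/G]$ is given, up to the action of $G$, by a
multivalued holomorphic function $z(t)$ on the complement of the markings.
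Its monodromy lies in $G$, and near $p_j$
\[
z=z_j+(t-p_j)^{\theta_j}\cdot(\text{holomorphic}),
\]
where $z_j\in\C$ lies over the support of $v_j$. We use the branch on
$\im t>0$. Since $\sum\theta_j=1$, the form
$\prod_j(t-p_j)^{\theta_j-1}dt$ is regular and non-zero at $t=\infty$. The
ratio of $dz$ to this form is single-valued and holomorphic on $\P^1$,
hence constant. So $z$ is the Schwarz--Christoffel map onto a triangle with
vertices $z_j$ and angles $\pi\theta_j$, possibly shrunk to a point. Its
shape is expressed by
\begin{equation}\label{triangle}
z_3-z_1=\lambda u,\qquad u:=z_2-z_1,\qquad
\lambda:=e^{\pi\ii\theta_1}\frac{\sin\pi\theta_2}{\sin\pi\theta_3}.
\end{equation}
Conversely, take points $z_j$ over the supports of the $v_j$ that satisfy
\eqref{triangle}. They determine a unique such function $z$. Its monodromy
at $p_j$ is the rotation about $z_j$ through $2\pi\theta_j$, which belongs
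to $G$.

The two half-planes have total area $\im\lambda\cdot|u|^2$, and $X$ has
area $\sqrt\Delta/(2r)$. So the map has degree $rm|u|^2$, where
$m=2\im\lambda/\sqrt\Delta$. The subgroup $\Lambda\subset G$ has index $r$
and acts freely on triples. Hence
\begin{equation}\label{theta}
F_3(v_1,v_2,v_3)=\frac1r\sum_{(z_1,z_2,z_3)\bmod\Lambda}
e^{2\pi\ii\tau m|u|^2}.
\end{equation}
Since the $r\theta_j$ are positive integers, there are only four shapes:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(\theta_1,\theta_2,\theta_3)
&(\frac13,\frac13,\frac13)&(\frac12,\frac14,\frac14)
&(\frac23,\frac16,\frac16)&(\frac12,\frac13,\frac16)\\ \hline
r&3\text{ or }6&4&6&6\\
\lambda&e^{\pi\ii/3}&\ii&e^{2\pi\ii/3}&\ii\sqrt3\\
m&1&1&1&2
\end{array}
\]
In each column $\lambda\in\Lambda$, the integer $m\Delta$ divides $r$, and
both $1-e^{2\pi\ii\theta_1}$ and $1-e^{2\pi\ii\theta_2}$ divide
$m\sqrt{-\Delta}$ in $\Lambda$.

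Sort the triples by the images of $z_1,z_2,z_3$ in $\C/\Lambda$. There are
finitely many classes. As $\lambda\in\Lambda$, within one class $u$ runs
once through a coset $h+\Lambda$. The rotation about $z_j$ lies in $G$, so
$(1-e^{2\pi\ii\theta_j})z_j\in\Lambda$, and therefore
$h\in(m\sqrt{-\Delta})^{-1}\Lambda$. Part (a) now follows from
Section~\ref{sec:theta}.

For (b), a map of degree 0 has $z_1=z_2=z_3$, and a point over $o_i$ has a
stabilizer of order $a_i$. The only map of degree 1 contributing to
$F_3(x_1,x_2,x_3)$ is the identity of $X$.
\end{proof}

\begin{remark}
For $r=3$, formula \eqref{theta} gives
$F_3(x_1,x_2,x_3)=q+q^4+2q^7+\cdots$ and
$F_3(x_1,x_1,x_1)=\frac13+2q^3+2q^9+\cdots$. These agree with the
expansions obtained from periods in \cite[Section 6]{MR}.
\end{remark}

\subsection{The WDVV equations as a linear system}
Define a product on $V[[q]]$ by
$(\alpha\circ\beta,\gamma)=F_3(\alpha,\beta,\gamma)$ for
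$\alpha,\beta,\gamma\in V$. It adds degrees, so $\alpha\circ\beta=0$ when
$\deg\alpha+\deg\beta\geq1$. We write $\alpha\beta$ for its value at $q=0$.
By Proposition~\ref{three}(b), $x_i^kx_i^l=x_i^{k+l}$ if $k+l<a_i$, and all
other products of twisted classes vanish at $q=0$. We call $x_1,x_2,x_3$
the \emph{generators}, and put $y_i=x_i^{a_i-1}$.

Fix $n\geq4$. Let $W$ be the space of symmetric $n$-linear forms on $V$
that vanish on twisted classes unless the degrees add up to $n-2$. For
$\Phi\in W\otimes\C((q))$, put
\begin{equation}\label{L}
\begin{split}
\mathcal L\Phi(\alpha,\beta,\gamma,\delta;S)
={}&\Phi(\alpha\circ\beta,\gamma,\delta,S)
+\Phi(\alpha,\beta,\gamma\circ\delta,S)\\
&-\Phi(\alpha\circ\gamma,\beta,\delta,S)
-\Phi(\alpha,\gamma,\beta\circ\delta,S).
\end{split}
\end{equation}
Here $\alpha,\beta,\gamma,\delta$ are twisted classes and $S$ is a list of
$n-3$ twisted classes. This is the part of the WDVV equation that involves
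$F_n$. We first study the operator $\mathcal L_0$ obtained by setting
$q=0$. Call a list of twisted classes \emph{mixed} if its entries are not
all supported at one point.

\begin{lemma}\label{classical}
Let $\Phi_0\in W$ be non-zero, with $\mathcal L_0\Phi_0=0$. Then $n=4$, the
form $\Phi_0$ vanishes on mixed lists, and $\Phi_0(y_i,y_i,x_i,x_i)\neq0$
for some $i$.
\end{lemma}

\begin{proof}
The \emph{monomial} of a list is the product of its entries in the
polynomial ring $\C[x_1,x_2,x_3]$. At $q=0$, all non-zero terms of
\eqref{L} have the same monomial. Fix the monomial of any list on which
$\Phi_0$ is non-zero. Among the ordered lists with this monomial and with
$\Phi_0\neq0$, choose $(v_1,\dots,v_n)$ so that the sequence of degrees is
lexicographically maximal. The degrees are then non-increasing. It suffices
to show that this list is $(y_i,y_i,x_i,x_i)$.

Let $(\alpha\beta,\gamma,S)$ be a rearrangement of $(v_2,\dots,v_n)$, and
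take $\delta=v_1$. The terms containing $\gamma v_1$ and $\beta v_1$ vanish
by maximality, so
\begin{equation}\label{move}
\Phi_0(v_1,\alpha\gamma,\beta,S)=\Phi_0(v_1,\alpha\beta,\gamma,S)\neq0.
\end{equation}
If $v_j=\alpha\beta$ for some $j\geq3$, then \eqref{move} with $\gamma=v_2$
contradicts maximality. Thus $v_3,\dots,v_n$ are generators.

\smallskip
\emph{Case 1: $v_2=x_i^k$ with $k\geq2$.} Then $a_i\geq3$. Taking
$\alpha\beta=v_2$ and $\gamma=v_j$ in \eqref{move} gives
$\alpha v_j\neq0$, so $v_3=\dots=v_n=x_i$. Hence
\[
1>\deg v_1=n-2-\frac{k+n-2}{a_i}\geq(n-3)\Big(1-\frac1{a_i}\Big).
\]
This forces $n=4$, and then $k=a_i-1$. Now $\deg v_1=\deg v_2>\frac12$, so
$v_1$ is not a generator either. Exchanging $v_1$ and $v_2$ shows that
$v_1$ is also a power of $v_3=x_i$. So $v_1=v_2=y_i$.

\smallskip
\emph{Case 2: $v_2$ is a generator.} Generators have degree at most
$\frac12$, so $1>\deg v_1\geq(n-3)/2$. Hence $n=4$, and the degrees of
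$v_2,v_3,v_4$ add up to more than 1. There are two possibilities:
\begin{itemize}
\item $a_1=2$ and $v_2=v_3=x_1$;
\item $r=6$ and $(v_1,v_2,v_3,v_4)=(x_3^5,x_1,x_2,x_2)$.
\end{itemize}
Suppose that $v_1=\alpha\beta$. In both situations
$v_2v_3=\alpha v_2=\beta v_3=0$. The equation
$\mathcal L_0\Phi_0(\alpha,\beta,v_2,v_3;v_4)=0$ then reads
$\Phi_0(v_1,v_2,v_3,v_4)=0$, a contradiction. So $v_1$ is a generator too.
The four degrees add up to 2, so all of them equal $\frac12$, and every
$v_j$ is $x_1=y_1$.
\end{proof}

\begin{proposition}\label{rank}
The operator $\mathcal L$ is injective on $W\otimes\C((q))$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal L\Phi=0$ and $\Phi\neq0$. After multiplying by a
power of $q$, we have $\Phi=\Phi_0+O(q)$ with $\Phi_0\neq0$. By
Lemma~\ref{classical}, $n=4$, the form $\Phi$ is $O(q)$ on mixed lists, and
$\Phi_0(y_i,y_i,x_i,x_i)\neq0$ for some $i$. Let $\{i,j,k\}=\{1,2,3\}$.
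Since $x_i\circ y_i=0$, the equation
$\mathcal L\Phi(x_j,x_k,x_i,y_i;x_i)=0$ is
\[
\Phi(x_j\circ x_k,x_i,y_i,x_i)
=\Phi(x_j\circ x_i,x_k,y_i,x_i)+\Phi(x_j,x_i,x_k\circ y_i,x_i).
\]
All three products are $O(q)$, so mixed lists contribute only $O(q^2)$.
Every list on the right is mixed. On the left, the component of
$x_j\circ x_k$ supported at $o_i$ is $a_iF_3(x_1,x_2,x_3)\,y_i$. Comparing
coefficients of $q$ gives $a_i\Phi_0(y_i,x_i,y_i,x_i)=0$, a contradiction.
\end{proof}

\subsection{Polynomial growth}
Call a branched cover $f:\P^1\to\C/G$ of the coarse curve \emph{convex} if
it is unramified away from $o_1,o_2,o_3$ and its local degrees over $o_i$
are at most $a_i$. The points over $o_i$ of local degree less than $a_i$
are its \emph{cone points}.

\begin{lemma}\label{tilings}
For fixed $n$, the number of isomorphism classes of convex covers of degree
$d$ with at most $n$ cone points is $O(d^{8n})$.
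\end{lemma}

\begin{proof}
Pull back the flat metric of $X$. A point of local degree $e$ over $o_i$
has angle $2\pi e/a_i$, so the metric is singular exactly at the cone
points. By Gauss--Bonnet there are at least three of them. The sphere is
tiled by $2d$ copies of a fixed triangle, so its diameter is $O(d)$.

A closed flat surface with cone points has a Delaunay triangulation
\cite[Section 2]{BS}. Its vertices are the cone points, and each face is a
Euclidean triangle inscribed in an isometrically immersed disc with no cone
point in its interior. The radius of such a disc is at most the distance
from its center to the cone points. So all edges have length $O(d)$. By
Euler's formula there are at most $2n-4$ faces.

Away from the cone points, $f$ is \'etale over $X=[\C/G]$. On each face it
therefore lifts to an isometry onto a triangle in $\C$, with vertices over
the $o_i$. The points of $\C$ over the $o_i$ form finitely many cosets of
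$\Lambda$. So there are $O(d^4)$ possible triangles up to translation by
$\Lambda$. The cover is determined by these triangles and by the pattern in
which their sides are glued, and the number of patterns is bounded in terms
of $n$.
\end{proof}

\begin{proposition}\label{growth}
For twisted classes $v_1,\dots,v_n$, the coefficient of $q^d$ in
$F_n(v_1,\dots,v_n)$ is $O(d^{8n})$.
\end{proposition}

\begin{proof}
Let $d>0$. Degenerate $X$ to an ordinary $\P^1$ with three rational tails
$Y_1,Y_2,Y_3$, attached at ordinary nodes, so that $o_i$ moves onto $Y_i$.
The degeneration formula (\cite{Li}; for orbifolds,
\cite[Theorem 0.4.1]{AF}) expresses our coefficient as a sum over trees.
Each vertex is assigned to $\P^1$ or to some $Y_i$, and has positive
degree. Each edge joins a vertex on $\P^1$ to a vertex on a tail, and
carries a contact order. The $j$-th marking is placed at a vertex on the
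tail that supports $v_j$. A tree $T$ contributes
\[
\frac1{|\Aut T|}\ \prod_{\text{edges}}(\text{contact order})
\prod_{\text{vertices}}(\text{connected genus-0 relative invariant}).
\]
All insertions are fundamental classes. So a vertex invariant vanishes
unless its virtual dimension is zero.

Consider a vertex on $Y_i$ of degree $e$, with $k\geq1$ edges and with set
of markings $J$. Its virtual dimension is
\[
k-2+\frac e{a_i}+\sum_{j\in J}(1-\deg v_j).
\]
If this is zero, then $k=1$ and $e\leq a_i$, with $e=a_i$ exactly when $J$
is empty. So all vertices on the tails are leaves, and there is a single
vertex on $\P^1$, of degree $d$. By Lemma~\ref{hurwitz}, that vertex counts
convex covers with labeled fibers over the three nodes. The cone points
correspond to the marked leaves, so there are at most $n$ of them.

By the same lemma, an unmarked leaf counts only the cover
$\C\to[\C/\mu_{a_i}]$. Its invariant is $1/a_i$, which cancels the contact
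order of its edge. The factor of a marked leaf and its edge depends only on
$J$, and not on $d$. Finally, the division by $|\Aut T|$ removes the
labeling of the fibers.

Our coefficient is thus a sum over convex covers $f$ of degree $d$ with at
most $n$ cone points, and over the at most $n^n$ ways to distribute the
markings among the cone points. Each term is $1/|\Aut f|$ times a number
bounded independently of $d$. Now apply Lemma~\ref{tilings}.
\end{proof}

\subsection{Quasi-modularity in genus 0}

\begin{proposition}\label{genus0}
For $n\geq3$, the correlator $\langle\phi_1,\dots,\phi_n\rangle_0$ is
quasi-modular of weight $-2+\sum_jw(\phi_j)$.
\end{proposition}

\begin{proof}
We first show by induction that $F_n$ takes values in $\QM_{n-2}$. The case
$n=3$ is Proposition~\ref{three}. Let $n\geq4$, and take
$\alpha,\beta,\gamma,\delta,S$ as in \eqref{L}. The WDVV equation says that
\[
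\sum_{S=S'\sqcup S''}\ \sum_\phi\
\langle\alpha,\beta,S',\phi\rangle_0\,
\langle\phi^\vee,\gamma,\delta,S''\rangle_0
\]
is symmetric in $\beta$ and $\gamma$. There are three kinds of terms.
\begin{itemize}
\item The terms with $\phi$ twisted and with $S'$ or $S''$ empty add up to
$F_n(\alpha\circ\beta,\gamma,\delta,S)+F_n(\alpha,\beta,\gamma\circ\delta,S)$.
\item The other terms with $\phi$ twisted are products of values of
$F_{n'}$ and $F_{n''}$, with $n',n''<n$ and $n'+n''=n+3$.
\item By the unit and divisor axioms, the terms with $\phi=1$ or $P$ add up
to $(\alpha,\beta)\,q\partial_qF_{n-1}(\gamma,\delta,S)
+(\gamma,\delta)\,q\partial_qF_{n-1}(\alpha,\beta,S)$.
\end{itemize}
The last two kinds lie in $\QM_{n-1}$ by induction. Hence all components of
$\mathcal LF_n$ lie in $\QM_{n-1}$.

In a basis of $W$, the matrix of $\mathcal L$ has entries in $M_1$. By
Proposition~\ref{rank} it has a non-zero minor $h$ of size $l=\dim W$, and
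$h\in M_l$. By Cramer's rule, $hF_n$ takes values in
$M_{l-1}\cdot\QM_{n-1}\subset\QM_{l+n-2}$. Proposition~\ref{growth} and
Lemma~\ref{poles} now show that $F_n$ takes values in $\QM_{n-2}$.

It remains to allow the insertions $1$ and $P$. A correlator containing $1$
vanishes unless $n=3$. In that case it is the pairing of the other two
insertions, and by \eqref{dual} the claimed weight is 0 whenever this
constant is non-zero. A non-zero correlator without $1$ has at least three
twisted insertions, by \eqref{dim}. The divisor axiom then replaces each
$P$ by $q\partial_q$, which raises the weight by 2.
\end{proof}

\section{The higher genus correlators}

Only one more series has to be computed. Tautological relations reduce
every correlator to that series and to genus 0.

\subsection{The genus-1 potential}

\begin{proposition}\label{genus1}
We have $\langle P\rangle_1=G_2(\tau)$.
\end{proposition}

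\begin{proof}
The maps of degree 0 to a given ordinary point form $\Mbar_{1,1}$, and
their obstruction bundle is the dual of the Hodge bundle. So the constant
term is $-1/24$.

Let $d>0$. By the divisor axiom and Lemma~\ref{hurwitz}, the coefficient of
$q^d$ is $\sum_fd/|\Aut f|$, summed over the \'etale covers of $X$ of
degree $d$ by ordinary curves of genus 1. These covers correspond to the
conjugacy classes of subgroups of index $d$ in $G$ that act freely on $\C$.
The class corresponding to $f$ has $d/|\Aut f|$ members. A subgroup acts
freely exactly when it lies in $\Lambda$. So we are counting sublattices of
$\Lambda$ of index $d/r$. There are $\sum_{e\mid(d/r)}e$ of them if
$r\mid d$, and none otherwise.
\end{proof}

\subsection{Quasi-modularity in all genera}
We use the following form of Ionel's vanishing theorem \cite{Io}, due to
Faber--Pandharipande \cite[Proposition 2]{FP}. For $n\geq1$, a monomial of
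degree at least $\max(g,1)$ in the $\psi$ and $\kappa$ classes on
$\Mbar_{g,n}$ is a push-forward of tautological classes from the boundary.
By the standard description of tautological classes \cite[Appendix A]{GP},
it is then a linear combination of push-forwards of monomials in $\psi$ and
$\kappa$ classes from proper boundary strata.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{stable} we may assume $2g-2+n>0$. Let $\pi$ be the forgetful
map to $\Mbar_{g,n}$. By the same lemma, it suffices to show that for every
monomial $\xi$ in the $\psi$ and $\kappa$ classes, the series
\[
I=\sum_{d\geq0}q^d\int_{[\Mbar_{g,n}(X,d)]^{\rm vir}}
\pi^*(\xi)\prod_{j=1}^n{\rm ev}_j^*(\phi_j)
\]
is quasi-modular of weight $2g-2+\sum_jw(\phi_j)$. We use induction on
$3g-3+n$. As in \eqref{dim}, we may assume that
\[
\deg\xi=2g-2+\sum_j(1-\deg\phi_j)\geq2g-2.
\]

Suppose first that $\deg\xi<\max(g,1)$. Then $g\leq1$ and $\deg\xi=0$. If
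$g=0$, apply Proposition~\ref{genus0}. If $g=1$, then every $\phi_j$ is
$P$. By the divisor axiom and Proposition~\ref{genus1}, the series $I$ is a
multiple of $(q\partial_q)^{n-1}G_2\in\QM_{2n}$.

Otherwise $\xi$ comes from the boundary. By the splitting axiom, $I$ is a
linear combination of products of series of the same kind, one for each
vertex $v$ of a stable graph with at least one edge. A pair
$\phi,\phi^\vee$ is inserted at the ends of each edge. Every vertex has at
least one insertion and a smaller value of $3g-3+n$, so each factor is
quasi-modular by induction. By \eqref{dual}, the weight of the product is
\[
\sum_v(2g_v-2)+2\,\#\{\text{edges}\}+\sum_jw(\phi_j)
=2g-2+\sum_jw(\phi_j).
\]
This completes the induction. Convergence follows, since the $q$-expansion
of a quasi-modular form converges for $|q|<1$.
\end{proof}

\end{document}
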